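# Approximating the Chromatic Polynomial of Planar Graphs at Real Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of approximating the chromatic polynomial $P(G;q)$ of a planar graph at a fixed real algebraic number $q$. We show that the problem is NP-hard for every $q>32/27$ except the polynomial-time point $q=2$. It is #P-hard for every non-integer $q$ between $32/27$ and $4$. This includes $q=\tau+2$, where $\tau$ is the golden ratio, although Tutte proved that the value there is always positive. For $q\in\{3,4\}$ and $q\ge5$ an NP oracle suffices. As a consequence we obtain a dichotomy for approximating the Tutte polynomial of planar graphs on the whole region $x,y<1$, $(x-1)(y-1)>32/27$.

## 1 Introduction

The chromatic polynomial was introduced in order to study colourings of planar graphs. It is also the zero-temperature partition function of the antiferromagnetic Potts model. When $q$ is not an integer, its defining sum has terms of both signs and no longer counts anything.

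### 1.1 The Problem

For a graph $G=(V,E)$, let
$$Z(G;q,y)=\sum_{F\subseteq E}q^{k(F)}(y-1)^{|F|},\qquad P(G;q)=Z(G;q,0),$$
where $k(F)$ is the number of components of $(V,F)$. Graphs may have loops and parallel edges. For a fixed real algebraic number $q$ we consider two problems, whose input is a **planar** graph $G$.

- $\mathrm{Sign}(q)$: decide whether $P(G;q)$ is positive, negative or zero.
- $\mathrm{Approx}(q)$: output a rational number between $\frac12|P(G;q)|$ and $2|P(G;q)|$.

Hardness always refers to polynomial-time Turing reductions. Exact evaluation is well understood.

**Proposition 1.1** (Vertigan [Ver05]). *For algebraic $q\notin\{0,1,2\}$, computing $P(G;q)$ exactly for planar $G$ is #P-hard.*

Bencs, Huijben and Regts [BHR24] proved that approximation on planar graphs is #P-hard for non-real algebraic $q$ with $|q-1|>1$ or $\Re q>3/2$. They pointed out that the real case was open.

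**Problem 1.2.** For which real $q$ is $\mathrm{Approx}(q)$ hard?

Some cases are known. The problem is NP-hard at $q=3$ [GJS76], and Guo and Zhang [GZ26] recently proved NP-hardness for integers $q\ge4$. The reduction of [BHR24] applies at real points where suitable planar gadgets exist. Such gadgets come from [GJ14] for $32/27<q<2$. For non-integer $q\in(2,4)$ they come from the work of Thomassen [Tho97] and of Perrett and Thomassen [PT18], except on a small interval around $\tau+2$, where $\tau=(1+\sqrt5)/2$. We regard all these cases as known.

For $q>2$ this approach needs a planar graph with $P(G;q)<0$, so it meets two obstacles. No such graph exists at $q=\tau+2$ [Tut70b] or for $q\ge5$ [BL46]. The Birkhoff–Lewis conjecture says that none exists for $4<q<5$ either.

### 1.2 Our Results

We answer Problem 1.2 for every $q>32/27$.

**Theorem 1.3.** *Fix a real algebraic $q>32/27$ with $q\ne2$. Then $\mathrm{Approx}(q)$ is NP-hard. Moreover:*

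1. *If $q<4$ and $q\ne3$, it is #P-hard.*
2. *If $q\in\{3,4\}$ or $q\ge5$, it can be solved in randomised polynomial time with an NP oracle.*

In particular, there is no FPRAS at any of these points unless $\mathrm{NP}=\mathrm{RP}$. In the second case the problem is not #P-hard unless the polynomial hierarchy collapses [Tod91]. The new hardness results are those at all non-integer $q>4$, on the interval around $\tau+2$, and at $\tau+2$ itself.

Part 1 follows from the next two theorems, which we prove in Sections 4 and 5.

**Theorem 1.4.** *Fix a non-integer algebraic $q\in(32/27,4)$ with $q\ne\tau+2$. Then $\mathrm{Sign}(q)$ and $\mathrm{Approx}(q)$ are #P-hard.*

**Theorem 1.5.** *$\mathrm{Approx}(\tau+2)$ is #P-hard.*

**Remark 1.** Theorem 1.5 concerns a quantity that is positive on every loopless planar graph. Suppose that $P(G;\tau+2)$ were a sum of nonnegative, efficiently computable terms indexed by strings of polynomial length. Then it could be approximated with an NP oracle [Sto85], and the polynomial hierarchy would collapse.

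The table gives the resulting classification. Its easy sign entries are due to [Jac93, Tut70b, BL46] and the four colour theorem.

| $q$ | $\mathrm{Sign}(q)$ | $\mathrm{Approx}(q)$ |
|---|---|---|
| $q\le32/27$ | easy | not treated here |
| $q=2$ | easy | easy |
| non-integer in $(32/27,4)$, not $\tau+2$ | #P-hard | #P-hard |
| $q=\tau+2$ | easy | #P-hard |
| $q=3$ | NP-hard | NP-hard, easy with an NP oracle |
| $4<q<5$ | easy if Birkhoff–Lewis holds | NP-hard |
| $q=4$ or $q\ge5$ | easy | NP-hard, easy with an NP oracle |

The results extend to the Tutte polynomial
$$T(G;x,y)=(x-1)^{-k(E)}(y-1)^{-|V|}Z(G;q,y),\qquad q=(x-1)(y-1).$$

**Theorem 1.6.** *Fix real algebraic $x,y<1$ with $q>32/27$. Suppose that $q\neq2$ and $(x,y)\ne(-1,-1)$. Then approximating $|T(G;x,y)|$ within a factor of $2$ on planar graphs is NP-hard. It is #P-hard if also $q<4$ and $q\neq3$.*

At the excluded points, exact evaluation on planar graphs takes polynomial time [Ver05]. So Theorem 1.6 is a dichotomy for this region.

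Our starting point is the method of Fei, Goldberg and Lu [FGL25] for two-state spin systems with negative interactions. They track the activity vectors that gadgets can realize. When these stay in an invariant region, the partition function is positive. When they escape, every ratio can be realized with exponential accuracy, and a search for a zero turns an oracle into an exact algorithm. Section 3 carries out the latter step for planar colourings.

Near $\tau+2$ we produce the escape using gadgets with four terminals (Section 4). At $\tau+2$ itself escape is impossible, and we import hardness from $\tau+1$ (Section 5). Above $4$ we show that nonnegativity itself yields NP-hardness, so we never need to decide the Birkhoff–Lewis conjecture (Section 6).

### 1.3 More Related Work

The search for a zero goes back to Goldberg and Jerrum [GJ14], who classified the sign of the chromatic polynomial of general graphs. Exponential accuracy was developed further in [BGGS20, GGH22]. The telescoping reduction in Section 3.3 is due to [BHR24]. Section 3 is a self-contained version of these known ideas.

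For the planar Tutte polynomial with $x,y<1$, Goldberg and Jerrum [GJ12] proved NP-hardness when $q=3$, and when $x,y<0$ and $q>5$. Kuperberg [Kup15] and Galanis, Goldberg and Herrera-Poyatos [GGH22] proved #P-hardness at many points with $x,y<0$. Theorem 1.6 also covers the antiferromagnetic Potts model, where $0\le y<1$, and its dual.

The antiprism layer in Section 4 was used by Beraha and Kahane [BK79] and by Royle [Roy08] to find chromatic roots near $4$. Mactabi [Mac26] recently found real chromatic roots near every non-integer Beraha number, including $\tau+2$. Our reduction needs a negative value at each prescribed point, as conjectured in [PT18]. The optimisation problem in Section 6 is planar correlation clustering, which is known to be NP-hard [VPJ12, BKKZ13]. We give a direct reduction because we need to know the structure of an optimal solution.

## 2 Preliminaries

### 2.1 Notation

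We write $P(G)$ for $P(G;q)$. For a non-loop edge $e$ we have $P(G)=P(G-e)-P(G/e)$. We often prove an identity by counting colourings for large integers $q$. Both sides are polynomials, so the identity then holds for all $q$.

Arithmetic and comparisons in the fixed field $\mathbb Q(q)$ take polynomial time. We use two further standard facts. Let $G$ have $N$ vertices and edges in total.

- **(A1)** There is a constant $C=C(q)>1$ such that either $P(G)=0$ or $C^{-N}\le|P(G)|\le C^N$.
- **(A2)** The number $P(G)$ can be recovered exactly, in polynomial time, from an approximation with $\mathrm{poly}(N)$ correct bits [KLL88].

Applying an oracle for $\mathrm{Approx}(q)$ to $k$ disjoint copies of $G$ improves the factor $2$ to $2^{1/k}$.

### 2.2 Gadgets

A *gadget* is a graph $H$ with two distinct terminals $v,w$ such that $H+vw$ is planar. Its *activity vector* has entries
$$[H]_{=}=\frac{P(H/vw)}{q},\qquad [H]_{\ne}=\frac{P(H+vw)}{q(q-1)},$$
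where $H/vw$ is obtained by identifying the terminals. For integer $q$, these count the extensions of a colouring of the terminals with equal and with distinct colours. If $[H]_{\ne}\ne0$, we say that $H$ *realizes* $y(H)=[H]_=/[H]_{\ne}$.

Let $G_H$ be obtained from a planar graph $G$ by replacing a non-loop edge $e$ with $H$. Then $G_H$ is planar, and
$$P(G_H)=[H]_{\ne}\,\bigl(P(G)+y(H)P(G/e)\bigr).\tag{2.1}$$

Parallel composition multiplies activity vectors entrywise. Series composition multiplies each of the two quantities $[H]_=+(q-1)[H]_{\ne}$ and $[H]_=-[H]_{\ne}$. When the second is nonzero, we denote the first divided by the second by $x(H)$. If $x(H)\ne1$, then
$$y(H)=1+\frac q{x(H)-1}.$$
A single edge has $x=1-q$. A path of length two has activity vector $(q-1,q-2)$.

## 3 #P-Hardness

Call a real algebraic number $q$ *escaping* if either $32/27<q<2$, or $q>2$ and some planar graph has $P(G;q)<0$. This section proves the following.

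**Proposition 3.1.** *If $q$ is escaping, then $\mathrm{Sign}(q)$ and $\mathrm{Approx}(q)$ are #P-hard.*

### 3.1 Realizing a Negative Ratio

**Lemma 3.2.** *If $q$ is escaping, then there are gadgets $H_0$ and $H_1$ with $y(H_0)<0$ and $x(H_1)<-1$.*

*Proof.* Case 1: $q>2$. Let $H_1$ be a single edge. Choose a planar graph $G$ with $P(G)<0$ and with as few edges as possible. It is loopless and has an edge $e$. By minimality $P(G-e)\ge0$, so $P(G/e)=P(G-e)-P(G)>0$. Let $H_0=G-e$, with the ends of $e$ as terminals. Then $[H_0]_=>0>[H_0]_{\ne}$.

Case 2: $32/27<q<2$. Let $H_0$ be a path of length two. In this range some gadget $H$ has $y(H)>1$. This is [GJ14, Lemma 12], in the planar form stated in [OP17, Section 4], with edge weight $-1$. Thus $x(H)>1$. Let $H_1$ consist of one edge and sufficiently many copies of $H$ in series. ∎

### 3.2 Exponential Accuracy

**Lemma 3.3.** *Let $q$ be escaping. Given a rational $y$ and an integer $k$ in unary, one can construct in polynomial time a gadget $H$, together with its activity vector, such that $|y(H)-y|\le2^{-k}$.*

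*Proof.* A single edge realizes $0$. Using one copy of $H_0$ in parallel if $y<0$, it suffices to approximate a given positive number $Y\in\mathbb Q(q)$.

Let $\xi=x(H_1)<-1$. The series composition of $j$ copies of $H_1$ realizes
$$y_j=1+\frac q{\xi^j-1}.$$
Fix an even $j_0$ such that $y_j>0$ for all $j\ge j_0$. For such $j$ we have $y_j>1$ if $j$ is even and $y_j<1$ if $j$ is odd. Also $\ln y_j=(1+o(1))q\xi^{-j}$.

We build a product $\Pi$ by parallel composition, starting from $\Pi=1$. First multiply by $y_{j_0}$ until $\Pi\ge Y$. Then, for $j=j_0+1,j_0+3,\dots,J$ in turn, multiply by $y_j$ as often as possible while keeping $\Pi\ge Y$. After stage $j$ we have $Y\le\Pi<Y/y_j$.

The first two stages use $O(1+|\ln Y|)$ factors. Each later stage uses $O(1)$ factors, because $\ln y_{j-2}/\ln y_j\to\xi^2$. The final relative error is $O(|\xi|^{-J})$, so a polynomially large $J$ suffices. The composition rules give the activity vector. ∎

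### 3.3 Proof of Proposition 3.1

Given either oracle, we compute $P(G)$ exactly for planar $G$. This suffices by Proposition 1.1. Both oracles tell us whether a value is zero, so we may assume that $P(G)\ne0$. Let $M=C^N$ be the bound in (A1), which applies to every minor of $G$.

If $G$ has no edges, then $P(G)=q^{|V|}$. Otherwise choose an edge $e$, which is not a loop. If $P(G/e)=0$, then $P(G)=P(G-e)$, and we continue with $G-e$. If not, set
$$y^*=-\frac{P(G)}{P(G/e)},\qquad M^{-2}\le|y^*|\le M^2 .$$
We shall approximate $y^*$ and then continue with $G/e$. By (2.1),
$$P(G_H)=[H]_{\ne}\,P(G/e)\,\bigl(y(H)-y^*\bigr).$$

Maintain a rational interval $[l,r]$ containing $y^*$, initially $[-\lceil M^2\rceil,\lceil M^2\rceil]$. Let $D=r-l$.

*With the sign oracle.* Use Lemma 3.3 to realize a number within $D/10$ of the midpoint. The oracle reveals the sign of $y(H)-y^*$. This lets us discard $2/5$ of the interval.

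*With the approximation oracle.* Realize numbers $y_l$ and $y_r$ within $D/100$ of $l$ and $r$. The oracle gives factor-$2$ estimates of $|y_l-y^*|$ and $|y_r-y^*|$, both multiplied by $|P(G/e)|$. Suppose that the first estimate is at most the second. Then $|y_l-y^*|\le4|y_r-y^*|$. Hence $y^*$ is not in the last tenth of the interval, since there $|y_l-y^*|\ge0.89D$ and $|y_r-y^*|\le0.11D$. In the opposite case we discard the first tenth.

Thus we can find $y^*$ to any polynomial number of bits. After at most $|E|$ steps, $P(G)$ is expressed as a power of $q$ times the product of the numbers $-y^*$. We therefore know it to any polynomial number of bits, and (A2) recovers it exactly. ∎

## 4 Gadgets with Four Terminals

To prove Theorem 1.4 we need negative values. The following statement, conjectured in [PT18], supplies them. We prove it on the whole interval, since this takes no extra work.

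**Proposition 4.1.** *For every $q\in(3,4)$ other than $\tau+2$, some planar graph has $P(G;q)<0$.*

Throughout this section let $t=q-3$, $u=q-2$ and $m=q-1$.

### 4.1 Patches

A *patch* is a plane graph whose outer face is bounded by a 4-cycle $v_1v_2v_3v_4$. For a proper colouring of this cycle, let $\delta_{13}$ indicate that $v_1$ and $v_3$ have the same colour. Define $\delta_{24}$ similarly.

**Lemma 4.2.** *For each patch there are polynomials $f_0,f_1,f_2$ in $q$ such that every proper colouring of the boundary has exactly $f_0+f_1\delta_{13}+f_2\delta_{24}$ extensions.*

*Proof.* Apply inclusion–exclusion to the non-boundary edges. A set $F$ of such edges contributes a signed power of $q$, times the indicator that the boundary colouring is constant on each component of $(V,F)$. This vanishes if some component contains two consecutive boundary vertices. Otherwise, by planarity, $F$ connects at most one of the two opposite pairs. ∎

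We call $f=(f_0,f_1,f_2)^{\mathsf T}$ the *activity vector* of the patch, and we call such vectors *realizable*. Write $e_0,e_1,e_2$ for the standard basis. The bare 4-cycle realizes $e_0$. Adding a chord gives $e_0-e_1$ or $e_0-e_2$. So realizable vectors span $\mathbb R^3$. We use four operations.

**Gluing.** Gluing two patches with vectors $f,g$ along their boundaries gives a planar graph $G$. Summing over colourings of the cycle gives
$$P(G)=q(q-1)\,g^{\mathsf T}\Gamma f,\qquad
\Gamma=\begin{pmatrix}m^2-m+1&m&m\\ m&m&1\\ m&1&m\end{pmatrix}.\tag{4.1}$$
Here $\det\Gamma=(q-2)^2(q^2-3q+1)$, which is nonzero for $q>3$.

**Rotation.** Shifting the boundary labels by one swaps $e_1$ and $e_2$. Call this map $S$.

**Product.** Identify the path $v_1v_2v_3$ of one patch with the path $v_1v_4v_3$ of another. The result is a patch, whose vector $f\circ g$ is obtained by summing over the colour of the new interior vertex. This product is bilinear and commutative, with identity $e_2$, and
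$$e_0\circ e_0=ue_0+e_1,\qquad e_0\circ e_1=e_1\circ e_1=me_1 .$$

For realizable $g$, the map $N_g:f\mapsto g\circ Sf$ therefore preserves realizability. Put $\mu=m(g_0+g_1)+g_2$ and $\nu=ug_0+g_2$. Then
$$N_g=\begin{pmatrix}\nu&g_0&0\\ g_0+mg_1&g_1&\mu\\ 0&g_2&0\end{pmatrix}.$$
Its characteristic polynomial is $\lambda^3-c_1\lambda^2+c_2\lambda-c_3$, where
$$c_1=\nu+g_1,\qquad c_2=\nu g_1-g_0(g_0+mg_1)-\mu g_2,\qquad c_3=-\mu\nu g_2.\tag{4.2}$$

**Antiprism layer.** Surround a patch by a new 4-cycle, and join each old boundary vertex to two consecutive new vertices, forming a ring of eight triangles. This acts on activity vectors by a linear map $A$.

**Lemma 4.3.** *We have*
$$Ae_0=(t^4+4t^2-3t)e_0+2t(1-t)(e_1+e_2),\qquad Ae_1=Ae_2=t^2\bigl((t-1)e_0+e_1+e_2\bigr).$$

*Proof.* Fix a proper colouring of the outer cycle. If two opposite inner vertices share a colour, that colour avoids all four outer vertices. This leaves $q-4+\delta_{13}+\delta_{24}$ choices. Each of the other two inner vertices then has $t$ choices. This gives $Ae_1$ and $Ae_2$.

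By Lemma 4.2 and symmetry, $Ae_0=p_0e_0+p_1(e_1+e_2)$ for some $p_0,p_1$. If the outer colours are $1,2,1,2$, then the inner cycle is coloured with $q-2$ colours. So $p_0+2p_1=t^4+t$.

If the outer colours are $1,2,1,3$, then two adjacent inner vertices avoid $\{1,2\}$ and the other two avoid $\{1,3\}$. Inclusion–exclusion over the two edges between these pairs gives
$$p_0+p_1=(ut)^2-2t^3+t(t-1)=t^4+2t^2-t.$$
Solving the two equations gives the claim. ∎

### 4.2 Forcing a Change of Sign

Call a real $3\times3$ matrix *oscillating* if its eigenvalues are $r,z,\bar z$, with $z$ non-real and $|z|>|r|$. This property survives positive scaling and small perturbations.

**Lemma 4.4.** *Let $q>3$. If $N_g$ is oscillating for some realizable $g$, then some planar graph has $P(G)<0$.*

*Proof.* For realizable $f$ and $h$ we have
$$h^{\mathsf T}\Gamma N_g^nf=c'r^n+2\Re(cz^n),$$
where $c=h^{\mathsf T}\Gamma\Pi_zf$ and $\Pi_z$ is the spectral projection for $z$. Realizable vectors span and $\Gamma$ is invertible, so we can choose $f,h$ with $c\ne0$.

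The bounded sequence $\Re(cz^n)/|z|^n$ has limiting mean $0$ and limiting mean square $|c|^2/2$. Its lower limit is therefore negative. Since $|z|>|r|$, some $n$ makes $h^{\mathsf T}\Gamma N_g^nf$ negative. Now apply (4.1). ∎

**Lemma 4.5.** *A real matrix with characteristic polynomial $p(\lambda)=\lambda^3-c_1\lambda^2+c_2\lambda-c_3$ is oscillating if*
$$0<c_1\le c_2,\qquad c_1<3,\qquad 0<c_3<1.$$

*Proof.* Since $c_1^2<3c_2$, the derivative $p'$ is everywhere positive. So $p$ has one real root $r$, which is positive, and two non-real roots $z,\bar z$. For $\rho=c_3^{1/3}<1$ we have $p(\rho)=\rho(c_2-c_1\rho)>0$. Hence $r<\rho$, and $|z|^2=c_3/r>\rho^2>r^2$. ∎

### 4.3 Proof of Theorem 1.4

*Proof of Proposition 4.1.* We have $0<t<1$. Put $s=t^2+t-1=tu-1$. Then $s$ has the sign of $q-(\tau+2)$.

Case 1: $s<0$. Take $g=e_0-e_2$. By (4.2), $c_1=c_2=t$ and $c_3=tu<1$. Lemmas 4.5 and 4.4 apply.

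Case 2: $s>0$. Then $1/2<t<1$ and $0<s<1$. By Lemma 4.3, the matrix of $A$ on the plane with basis $e_0,\ e_1+e_2$ is
$$\begin{pmatrix}t^4+4t^2-3t&2t^2(t-1)\\ 2t(1-t)&2t^2\end{pmatrix}.$$
Its determinant $2t^3us$ and its trace $t(t^3+6t-3)$ are positive. The vector $(-\kappa,1)$ is an eigenvector, with eigenvalue $2t^2-2t(1-t)\kappa$, exactly when
$$2\kappa^2-(s+4)\kappa+2t=0.\tag{4.3}$$
The left side is positive at $\kappa=0$ and equals $-(1-t)(2-t)/2<0$ at $\kappa=1/2$. So its roots satisfy $0<\kappa<1/2<\kappa'$. Both eigenvalues are positive, and the larger belongs to $\kappa$.

Let $w=(-\kappa,1,1)^{\mathsf T}$ and $w'=(-\kappa',1,1)^{\mathsf T}$. Then $e_0=(w-w')/(\kappa'-\kappa)$. Hence positive multiples of the realizable vectors $A^ke_0$ converge to $w$. It follows that positive multiples of realizable vectors converge to
$$g=(e_0-e_2)\circ w=(1-t\kappa,\ u-\kappa,\ -1)^{\mathsf T}.$$
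As $N_g$ is linear in $g$ and oscillation is an open condition, it suffices to show that this $N_g$ is oscillating.

Here $\nu=t(1-u\kappa)$ and $\mu=u(m(1-\kappa)+1)$. So (4.2) gives
$$c_1=2t+1-(s+2)\kappa,\qquad c_2=t+(s+1)(1-\kappa^2),\qquad c_3=(1+s)(1-u\kappa)\bigl(m(1-\kappa)+1\bigr).$$
Since $0<\kappa<1/2$, we have $0<c_1<3$ and $c_3>0$. Using (4.3), we obtain
$$c_2-c_1=s\Bigl(1+\frac\kappa2-\kappa^2\Bigr)>0$$
and
$$(1-u\kappa)\bigl(m(1-\kappa)+1\bigr)=1-s\Bigl(2+t-\frac{\kappa(s+2t+5)}2\Bigr).$$
As $\kappa<1/2$, the last bracket exceeds $(3+2t-s)/4=1+t(1-t)/4>1$. Hence $c_3<(1+s)(1-s)<1$. Lemmas 4.5 and 4.4 complete the proof. ∎

*Proof of Theorem 1.4.* By Proposition 3.1, it suffices to show that $q$ is escaping. For $q<2$ this holds by definition. For $2<q<3$ we have $P(K_4)<0$. For $3<q<4$ we use Proposition 4.1. ∎

## 5 The Point $\tau+2$

We reduce from the point $\tau+1\in(2,3)$, using two identities of Tutte.

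**Proposition 5.1** (golden identity [Tut70b]). *Every plane triangulation $T$ with $n$ vertices satisfies*
$$P(T;\tau+2)=(\tau+2)\,\tau^{3n-10}\,P(T;\tau+1)^2 .$$

This holds only for triangulations, and the graphs in Section 3 are not triangulations. The second identity [Tut70a] closes this gap. We include its short proof.

**Lemma 5.2.** *Let $G$ be a plane graph with a face bounded by a cycle of length $\ell\ge2$. Form $G^+$ by placing a new vertex in this face and joining it to every vertex of the cycle. Then*
$$P(G^+;\tau+1)=(-1)^\ell\tau^{1-\ell}P(G;\tau+1).$$

*Proof.* At $q=\tau+1$ we have $m=\tau$, and $\Gamma$ annihilates $(\tau,-1,-1)^{\mathsf T}$. Also
$$e_0-e_2=-\tau^{-1}(e_0-e_1)+\tau^{-2}e_1+(\tau,-1,-1)^{\mathsf T}.$$
For a patch $J$ with vector $f$, we have $q(q-1)e_1^{\mathsf T}\Gamma f=P(J/v_1v_3)$. So (4.1) shows that every plane graph $J$ with a face bounded by a 4-cycle $v_1v_2v_3v_4$ satisfies
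$$P(J+v_2v_4)=-\tau^{-1}P(J+v_1v_3)+\tau^{-2}P(J/v_1v_3).$$

We now use induction on $\ell$. For $\ell=2$ and $\ell=3$, the new vertex contributes the factors $q-2=\tau^{-1}$ and $q-3=-\tau^{-2}$.

For $\ell\ge4$, let $v_1,v_2,v_3$ be consecutive on the cycle, let $v_4$ be the new vertex, and put $J=G^+-v_2v_4$. Up to parallel edges, $J+v_1v_3$ is obtained from $G+v_1v_3$ by placing a vertex in a face of length $\ell-1$. Likewise $J/v_1v_3$ is obtained from $G/v_1v_3$ using a face of length $\ell-2$. By induction,
$$P(G^+)=(-1)^\ell\tau^{1-\ell}\bigl(P(G+v_1v_3)+P(G/v_1v_3)\bigr)=(-1)^\ell\tau^{1-\ell}P(G).\qquad∎$$

*Proof of Theorem 1.5.* By Theorem 1.4, it suffices to solve $\mathrm{Approx}(\tau+1)$ with an oracle for $\mathrm{Approx}(\tau+2)$. We may assume that the input $G$ is simple. Up to a known power of $q$, its chromatic polynomial is the product of those of its blocks. Blocks with at most two vertices are trivial.

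Embed each remaining block $B$ in the plane. Every face is bounded by a cycle, so placing a new vertex in every face gives a triangulation $T_B$. By Lemma 5.2 and Proposition 5.1,
$$P(T_B;\tau+2)=K_B\,P(B;\tau+1)^2$$
for an explicit $K_B>0$. Use the oracle on disjoint copies of $T_B$ to approximate the left side within a factor of $2^{1/|V(G)|}$. Taking square roots and multiplying over the blocks approximates $|P(G;\tau+1)|$ within a factor of $2$. ∎

## 6 NP-Hardness

### 6.1 Removing a Vertex

The following recursion is standard; see [Woo97].

**Lemma 6.1.** *Let $v$ be a vertex of degree $d$ in a simple graph $G$. Then*
$$P(G)=(q-d)P(G-v)+\sum_{1\le i<j\le d}P(G_{ij}),$$
*where each $G_{ij}$ is an efficiently computable minor of $G$ with fewer vertices.*

*Proof.* Let $u_1,\dots,u_d$ be the neighbours of $v$. A colouring of $G-v$ has $q-d$ extensions, plus one for each $j$ such that $u_j$ repeats the colour of an earlier neighbour. Classify each repeat by the first neighbour $u_i$ with that colour. The corresponding colourings are those of the graph $G_{ij}$ obtained from $G-v$ by identifying $u_i$ with $u_j$ and joining the resulting vertex to $u_1,\dots,u_{i-1}$. This graph arises from $G$ by contracting $vu_i$ and $vu_j$ after deleting $vu_l$ for all other $l>i$. ∎

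### 6.2 Hardness from Nonnegativity

**Proposition 6.2.** *Let $q>3$ be algebraic, and suppose that $P(G;q)\ge0$ for every planar graph $G$. Then $\mathrm{Approx}(q)$ is NP-hard.*

*Proof.* We reduce from computing the independence number $\alpha(H)$ of a cubic plane graph $H$, which is NP-hard [Moh01].

**Part I: The construction.** We build a simple plane graph $G$ with *hard* edges and weighted *soft* edges. For each edge $e=uv$ of $H$, create a vertex $s_e$ at its midpoint. Create also two vertices $r_{u,e}$ and $r_{v,e}$ just beside it, on the same side of $e$, and join these two by a hard edge.

Each vertex $v$ of $H$ now has six *terminals*, namely $s_e$ and $r_{v,e}$ for the three edges $e$ at $v$. List them in cyclic order as $z_1,\dots,z_6$. Add a *hub* $h_v$ and six *pockets* $p_1,\dots,p_6$, with

- hard edges $p_iz_i$ and $p_iz_{i+1}$, indices modulo $6$;
- soft edges $h_vz_i$ of weight $6$;
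- soft edges $h_vp_i$ of weight $5$.

This is a wheel drawn in a disc around $v$. The discs of adjacent vertices touch at $s_e$, and the edge $r_{u,e}r_{v,e}$ runs just outside them. So $G$ is planar.

A *clustering* $\pi$ is a partition of $V(G)$ into connected parts with no hard edge inside a part. Its weight $w(\pi)$ is the total weight of the soft edges inside parts. Let $G/\pi$ be the simple planar graph obtained by contracting the parts and forgetting the types of the edges.

**Part II: Optimal clusterings.**

*Claim 1. Every clustering has weight at most $w^*=30|V(H)|+6\alpha(H)$.*

Suppose that the part containing $h_v$ contains $j$ terminals of $v$. If $j=0$, the soft edges at $h_v$ contribute at most $30$. If $1\le j\le5$, then at least $j+1$ pockets are excluded from this part, so the contribution is at most $6j+5(5-j)\le30$. If $j=6$, the contribution is $36$.

The vertices with $j=6$ form an independent set. Indeed, if both ends of $e=uv$ had $j=6$, then $r_{u,e}$ and $r_{v,e}$ would both lie in the part containing $s_e$. This proves Claim 1.

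*Claim 2. Some clustering $\pi^*$ has weight $w^*$ and has a 3-degenerate quotient $G/\pi^*$.*

Let $I$ be a maximum independent set. For $v\in I$, put $h_v$ in a part with its six terminals. For $v\notin I$, put $h_v$ in a part with its six pockets. Leave all other vertices as singletons. This is a clustering of weight $w^*$.

Each singleton has at most two neighbours in the quotient. After the singletons are deleted, the quotient is a subgraph of the cubic graph $H$. This proves Claim 2.

Let $n=|V(G)|$ and $c=\min\{1,q-3\}$. By the nonnegativity assumption, Lemma 6.1 gives $P(J)\ge cP(J-v)$ whenever $J$ is simple and planar and $v$ has degree at most $3$. Hence
$$P(G/\pi^*)\ge c^n.\tag{6.1}$$

**Part III: Amplification.** Form a planar graph $G'$ by keeping the hard edges and replacing each soft edge of weight $w$ by $wL$ parallel paths of length two. Let $W$ be the total weight of the soft edges, and let $\rho=(q-1)/(q-2)>1$. Classifying the colourings of $V(G)$ by their monochromatic components in $G$ gives
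$$\frac{P(G')}{(q-2)^{WL}}=\sum_\pi\rho^{Lw(\pi)}P(G/\pi),$$
where the sum is over clusterings.

All terms are nonnegative. Since $G$ has at most $3n$ edges, there are at most $8^n$ terms, and each $P(G/\pi)$ is at most $(8q)^n$. By Claim 1 and (6.1),
$$c^n\rho^{Lw^*}\le\frac{P(G')}{(q-2)^{WL}}\le(64q)^n\rho^{Lw^*}.$$
Choose $L=O(n)$ with $\rho^L>4(64q/c)^n$. A factor-$2$ approximation of $P(G')$ then determines the integer $w^*$, and hence $\alpha(H)$. ∎

### 6.3 Proof of Theorem 1.3

Part 1 follows from Theorems 1.4 and 1.5. At $q=3$, the oracle decides planar 3-colourability, which is NP-hard [GJS76]. Now let $q\ge4$. If some planar graph has a negative value, Proposition 3.1 gives #P-hardness. Otherwise Proposition 6.2 gives NP-hardness. So $\mathrm{Approx}(q)$ is NP-hard in every case.

For part 2, recall that every #P function can be approximated in randomised polynomial time with an NP oracle [Sto85]. This settles $q=3$ and $q=4$.

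For $q\ge5$, apply Lemma 6.1 recursively at a vertex of degree $d\le5$, writing $q-d=(q-5)+(5-d)$. At each step, discard graphs with loops and merge parallel edges. The recursion has bounded branching and depth at most $|V|$. It gives
$$P(G;q)=\sum_{k=0}^{|V|}a_k(G)\,(q-5)^k,$$
where $a_k(G)$ counts certain leaves of the recursion and is therefore a #P function of $(G,k)$. All terms are nonnegative, so it suffices to approximate each $a_k(G)$. ∎

### 6.4 Proof of Theorem 1.6

We reduce $\mathrm{Approx}(q)$ to approximating $|T(G;x,y)|$, or equivalently $|Z(G;q,y)|$. Planar duality exchanges $x$ and $y$. Since $x,y<1$ and $(x,y)\ne(-1,-1)$, we may assume that $|y|<1$ or $x<-1$.

In the first case put $y'=y$. In the second case, replace every edge by a path of a large fixed odd length $j$. Up to an explicit nonzero factor, this changes the parameter $y$ to $y'=1+q/(x^j-1)\in(0,1)$.

Replacing each edge by $k$ parallel copies now gives access to $|Z(G;q,y'^k)|$. If $G$ has size $N$, then
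$$|Z(G;q,y'^k)-P(G;q)|\le|y'|^k\,2^{O(N)} .$$
For some $k=O(N)$ this error is below $C^{-N}/100$, with $C$ as in (A1). Using disjoint copies, we approximate $|Z(G;q,y'^k)|$ within a factor of $1.1$. If the estimate is below $C^{-N}/2$, then $P(G;q)=0$. Otherwise it is a factor-$2$ approximation of $|P(G;q)|$. The theorem now follows from Theorem 1.3. ∎

## 7 Concluding Remarks

Our results say nothing about $q\le32/27$. There the sign is determined by simple graph parameters [Jac93], so the escape used in Section 3 is not available.

**Problem 7.1.** Is there an FPRAS for $|P(G;q)|$ on planar graphs when $1<q\le32/27$?

For $4<q<5$ we have proved NP-hardness but no matching upper bound. By Proposition 3.1, one planar graph with a negative value at $q$ would make the problem #P-hard. Theorem 1.5 shows that positivity alone need not prevent #P-hardness. So even a proof of the Birkhoff–Lewis conjecture might leave the following question open.

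**Problem 7.2.** For $4<q<5$, can $\mathrm{Approx}(q)$ be solved in randomised polynomial time with an NP oracle?
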